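\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\om}{\omega}
\newcommand{\omb}{\omega_\beta}
\newcommand{\omh}{\widehat\omega_\beta}
\newcommand{\omm}{\omega_{\beta,\mathrm{mod}}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\Cs}{\mathscr C}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}
\title{From cones to cusps by the maximum principle}
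\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a smooth divisor in a compact Kähler manifold $X$, with $K_X+D$ ample. Guenancia proved that the Kähler-Einstein metrics of cone angle $2\pi\beta$ along $D$ tend to the Kähler-Einstein cusp metric as $\beta\to0$. We give a short proof, which uses only the maximum principle and linear Schauder estimates, and which yields the rate $O(\beta)$. We also recover his uniform estimates near $D$ without computing the curvature of a conic metric.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a compact Kähler manifold $X$ of dimension $n$ and a smooth divisor $D$ for which $K_X+D$ is ample, and put $M=X\smallsetminus D$. Two existence theorems provide solutions of $\Ric\eta=-\eta$ on $M$. By Kobayashi \cite{Kob} and Tian-Yau \cite{TY}, there is a unique solution $\om_0$ with cusp singularities; it is complete and has bounded curvature. By \cite{CGP,GP,JMR}, for each small $\beta>0$ there is a unique solution $\omb$ with cone angle $2\pi\beta$ along $D$. These conditions mean that near each point of $D$, in coordinates where $D=(z_1=0)$, the metrics $\om_0$ and $\omb$ are quasi-isometric to
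\[
\frac{i\,dz_1\wedge d\bar z_1}{|z_1|^2\log^2|z_1|^2}+\sum_{k\ge2}i\,dz_k\wedge d\bar z_k
\qquad\text{and}\qquad
\frac{i\,dz_1\wedge d\bar z_1}{|z_1|^{2(1-\beta)}}+\sum_{k\ge2}i\,dz_k\wedge d\bar z_k
\]
respectively, with constants that may depend on $\beta$. Both extend trivially to currents on $X$.

The purpose of this note is to give a simple proof of the main theorem of Guenancia \cite{Gue}. The rate of convergence comes as a by-product.

\begin{thma}
As $\beta\to0$, one has $\omb\to\om_0$ weakly as currents on $X$, and in $\Cs^\infty_{\rm loc}(M)$. More precisely, $\|\omb-\om_0\|_{\Cs^k(K)}\le C_{k,K}\,\beta$ for every $k$, every compact $K\subset M$ and all small $\beta$.
\end{thma}

Since $\om_0$ is complete, it follows that $(M,\omb)\to(M,\om_0)$ in the pointed Gromov-Hausdorff sense.

The proof in \cite{Gue} identifies the weak limit by the variational method of \cite{BeG}, and then obtains compactness from a Laplacian estimate and Evans-Krylov theory. The shortest complete argument we know of is that of Biquard-Guenancia \cite[\S1]{BiG}, written for locally symmetric spaces. There the comparison principle makes the potentials monotone, Bedford-Taylor theory and uniqueness among finite energy potentials identify their limit, and the Chern-Lu inequality followed by nonlinear bootstrapping gives compactness. Dang-Vu \cite{DV} prove weak convergence when $K_X+D$ is only big, by a quantitative domination principle. Fu-Han-Zou \cite[Theorem 3.1]{FHZ} sketch a maximum principle argument for mixed singularities. In a related filling problem, Lee-Li-Liu \cite{LLL} squeeze volume forms by the maximum principle and conclude with the Siu-Yau estimate. These papers treat settings which ours does not cover.

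Our proof takes up Sections \ref{sec:weak} and \ref{sec:smooth}, and it estimates $\omb-\om_0$ directly. Looking at one maximum and one minimum shows that $\log(\omb^n/\om_0^n)$ is locally $O(\beta)$. This is small enough to survive multiplication by $\beta^{-1/2}$. With that multiplier, the Chern-Lu argument gives $\tr_{\omb}\om_0\le n+O(\sqrt\beta)$ locally, where one would normally get only a bound. The metrics therefore converge locally uniformly, and the remaining regularity problem is linear. No subsequence is extracted, and the variational method, weak Monge-Ampère theory and the Evans-Krylov theorem are not used.

\medskip
The other results of \cite{Gue} also admit short proofs, which we give in Sections \ref{sec:B}--\ref{sec:C}. The first one describes $\omb$ up to the divisor.

\begin{thmb}
Let $U$ be a chart in which $D=(z_1=0)$ and $|z_1|<1$, and let $K\subset U$ be compact. There is $C>0$ such that, for all small $\beta>0$, one has $C^{-1}\omm\le\omb\le C\,\omm$ on $K\smallsetminus D$, where
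\[
\omm=\frac{\beta^2\,i\,dz_1\wedge d\bar z_1}{|z_1|^{2(1-\beta)}(1-|z_1|^{2\beta})^2}+\sum_{k\ge2}i\,dz_k\wedge d\bar z_k .
\]
\end{thmb}

In \cite{Gue} this rests on a long computation, which bounds the curvature of a conic reference metric uniformly in $\beta$; Ji \cite{Ji} extends that approach to normal crossings. We avoid the computation. Once $\omb$ is known to dominate a smooth metric on $X$, cut-off functions have a controlled Laplacian, and Ahlfors' proof of the Schwarz lemma applies to the single function $z_1$. The idea of adding up separate lower bounds, and then recovering the upper bound from the volume form, appears for fixed angles in Datar-Song \cite{DS}.

\begin{cor}
The convergence $\omb\to\om_0$ holds in energy.
\end{cor}

Finally, in a chart centered at a point of $D$, let $U_\beta=\{0<|z_1|^2<e^{-1/\beta},\ |z_k|<1\text{ for }k\ge2\}$. A Kähler metric on $\CC^*\times\CC^{n-1}$ is called \emph{cylindrical} if its pull-back by the covering $\pi(\xi)=(e^{\xi_1},\xi_2,\dots,\xi_n)$ has constant coefficients.

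\begin{thmc}
Every sequence of angles $\beta\to0$ has a subsequence along which $(U_\beta,\beta^{-2}\omb)$ converges to a cylindrical metric on $\CC^*\times\CC^{n-1}$, in the pointed Gromov-Hausdorff sense.
\end{thmc}

\section{Weak convergence}\label{sec:weak}

\subsection{Notation}
We write $\ddc=i\partial\bar\partial$. The angle $\beta$ is always small. Constants $C$ are independent of $\beta$, whereas the bound in $O_\beta(\cdot)$ may depend on it.

Let $s$ be a section of $\mathcal O_X(D)$ with divisor $D$. Choose a smooth hermitian metric on this bundle, with curvature $\theta$, such that $t:=\log|s|^2\le-1$. Then $\ddc t=-\theta$ on $M$. Since $\om_0$ dominates a Kähler form on $X$, there is $a>0$ with $\theta\le a\,\om_0$.

As $K_X+D$ is ample, there is a smooth volume form $dV$ on $X$ such that $\om:=\theta-\Ric dV$ is Kähler. For $\beta\ge0$, set $\vp_\beta=\log(\omb^n/dV)+(1-\beta)t$. The Einstein equation becomes
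\begin{equation}\label{pot}
\omb=\om-\beta\theta+\ddc\vp_\beta\quad\text{on }M,
\end{equation}
and the local models give $\vp_\beta=O_\beta(1)$ for $\beta>0$ and $\vp_0=-\log t^2+O(1)$. Hence each $\vp_\beta$ extends to a quasi-psh function on $X$ with zero Lelong numbers. So $\ddc\vp_\beta$ puts no mass on $D$ (see \cite[Ch.~III]{Dem}), and \eqref{pot} is an identity of currents on $X$.

\subsection{Comparing the volume forms}
For $\beta>0$ we study the function
\[
u_\beta:=\log\frac{\omb^n}{\om_0^n}=\vp_\beta-\vp_0+\beta t .
\]
By the above, it satisfies on $M$
\begin{equation}\label{u}
\omb=\om_0+\ddc u_\beta,\qquad u_\beta=\beta t+\log t^2+O_\beta(1).
\end{equation}

\begin{prop}\label{vol}
If $a\beta\le1/2$, then $\ \beta t-2na\beta\le u_\beta\le0\ $ on $M$.
\end{prop}

\begin{proof}
By \eqref{u}, $u_\beta\to-\infty$ at $D$, so $u_\beta$ has a maximum on $M$. At that point $\omb\le\om_0$, and therefore $u_\beta\le0$.

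Likewise $u_\beta-\beta t\to+\infty$ at $D$, so this function has a minimum on $M$. At that point $\omb\ge\om_0-\beta\theta\ge(1-a\beta)\om_0$, and therefore $u_\beta-\beta t\ge u_\beta\ge n\log(1-a\beta)\ge-2na\beta$.
\end{proof}

In terms of potentials, the proposition reads
\begin{equation}\label{sandwich}
-2na\beta\le\vp_\beta-\vp_0\le\beta|t| .
\end{equation}
Since $t\in L^1(X)$, we get $\vp_\beta\to\vp_0$ in $L^1(X)$. By \eqref{pot}, $\omb\to\om_0$ as currents on $X$.

\begin{rema}
The upper bound is a form of the monotonicity noted at the end of \cite[\S1]{Gue}, where it is traced to Tsuji and Song-Tian. The lower bound uses the argument of \cite[\S2.1]{Gue}, with $\om_0$ itself in place of a model cusp metric; this turns an error $O(1)$ into $O(\beta)$. A similar inequality is obtained from the comparison principle in \cite[\S1]{BiG}.
\end{rema}

\section{Smooth convergence away from the divisor}\label{sec:smooth}

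\subsection{A Schwarz lemma}
Put $\Delta=\tr_{\omb}\ddc$. We recall the Chern-Lu inequality \cite{Lu}, \cite[Proposition 7.1]{Rub}. Let $\Phi$ be a holomorphic map from an open subset of $M$ to a Kähler manifold $(Y,\eta)$ whose bisectional curvature is at most $B\ge0$, and let $T=\tr_{\omb}\Phi^*\eta$. Since $\Ric\omb=-\omb$, one has
\begin{equation}\label{CL}
\Delta\log T\ge-1-BT\qquad\text{wherever }T>0 .
\end{equation}
The next lemma is the usual way of applying it (compare \cite{JMR}), with the constants made explicit.

\begin{lemm}\label{schwarz}
Let $\eta$ be a Kähler metric on $M$ with bisectional curvature at most $B\ge0$, and let $T=\tr_{\omb}\eta$. Let $w\in\Cs^\infty(M)$ be bounded below, and let $A,\kappa>0$ satisfy $A\kappa>B$. If $\omb-\ddc w\ge\kappa\eta$, and if $Te^{-Aw}\to0$ at $D$, then
\[
T\le\frac{An+1}{A\kappa-B}\;e^{A(w-\inf w)} .
\]
\end{lemm}

\begin{proof}
The function $\log T-Aw$ has a maximum at some $x\in M$. Since $\Delta w\le n-\kappa T$, inequality \eqref{CL} gives $0\ge(A\kappa-B)T(x)-An-1$. We conclude from $T\le T(x)e^{A(w-w(x))}$.
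\end{proof}

\subsection{Uniform convergence of the metrics}

\begin{prop}\label{C0}
As $\beta\to0$, $\omb\to\om_0$ uniformly on compact subsets of $M$.
\end{prop}

\begin{proof}
We apply Lemma \ref{schwarz} with
\[
\eta=\om_0,\qquad w=u_\beta-2\beta t,\qquad\kappa=1-2a\beta,\qquad A=\beta^{-1/2}.
\]
We have $\omb-\ddc w=\om_0-2\beta\theta\ge\kappa\om_0$, and $A\kappa>B$ for small $\beta$. The local models give $T=O_\beta(e^{-\beta t})$, and \eqref{u} gives $w=-\beta t+\log t^2+O_\beta(1)$. As $A\ge1$, it follows that $Te^{-Aw}=O_\beta(t^{-2})$, which tends to $0$ at $D$. Finally, $-2na\beta\le w\le2\beta|t|$ by Proposition \ref{vol}. The lemma yields
\[
T\le\frac{n+\sqrt\beta}{1-2a\beta-B\sqrt\beta}\;e^{2\sqrt\beta\,(|t|+na)} ,
\]
so $T\le n+C_K\sqrt\beta$ on each compact $K\subset M$.

Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\om_0$ with respect to $\omb$. Their sum is $T$ and their product is $e^{-u_\beta}\ge1$. Hence
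\[
\sum_j(\mu_j-1-\log\mu_j)\le T-n\le C_K\sqrt\beta\quad\text{on }K .
\]
The function $\mu-1-\log\mu$ is strictly convex, with minimum $0$ at $\mu=1$. So each $\mu_j$ tends to $1$ uniformly on $K$.
\end{proof}

\subsection{Higher derivatives}
Fix a coordinate ball $\Omega\Subset M$, and write $u=u_\beta$. Let $g_\beta$ be the matrix of $\omb$, and let $P=g_0^{-1}(g_\beta-g_0)=g_0^{-1}(u_{j\bar k})$. By definition $u=\log\det(I+P)$, that is,
\begin{equation}\label{lin}
(\Delta_{\om_0}-1)u=Q(P),\qquad\text{where } Q(P):=\tr P-\log\det(I+P).
\end{equation}
Let $d_x$ be the distance from $x$ to $\partial\Omega$, and consider the weighted Hölder norm
\[
\|h\|=\sup_{x\in\Omega}d_x^2\,|h(x)|+\sup_{x\ne y}\,\min(d_x,d_y)^{5/2}\,\frac{|h(x)-h(y)|}{|x-y|^{1/2}} .
\]
The interior Schauder estimate \cite[Theorem 6.2]{GT} for the fixed operator $\Delta_{\om_0}-1$ says that
\[
\|D^2u\|\le C\Big(\sup_\Omega|u|+\|(\Delta_{\om_0}-1)u\|\Big),
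\]
where $D^2u$ is the real Hessian. Both sides are finite, as $u$ is smooth on $\overline\Omega$.

By Proposition \ref{C0}, $\delta_\beta:=\sup_\Omega|P|$ tends to $0$. Since $Q$ and its differential vanish at $0$, the map $Q$ is $C\delta_\beta$-Lipschitz on $\{|P|\le\delta_\beta\}$. Therefore $\|Q(P)\|\le C\delta_\beta\|D^2u\|$. For small $\beta$ this term is absorbed by the left-hand side, and Proposition \ref{vol} gives
\[
\|D^2u\|\le C\sup_\Omega|u|\le C\beta .
\]
Thus $u=O(\beta)$ in $\Cs^{2,1/2}_{\rm loc}(\Omega)$. Denoting by a prime the derivative in a real coordinate, we have
\[
g_\beta^{j\bar k}\,u'_{j\bar k}-u'=\big(g_0^{j\bar k}-g_\beta^{j\bar k}\big)\,(g_0)'_{j\bar k}.
\]
Suppose that $u=O(\beta)$ in $\Cs^{m,1/2}_{\rm loc}$ for some $m\ge2$. Then, in $\Cs^{m-2,1/2}_{\rm loc}$, the coefficients of this uniformly elliptic equation are bounded and its right-hand side is $O(\beta)$. By Schauder's estimates, $u=O(\beta)$ in $\Cs^{m+1,1/2}_{\rm loc}$. Since $\omb-\om_0=\ddc u$, induction on $m$ completes the proof of Theorem~A.\qed

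\begin{rema}
The proof also works when $D=\sum D_j$ has simple normal crossings: one takes $t=\sum t_j$ and replaces $\log t^2$ by $\sum\log t_j^2$. The smooth convergence could alternatively be deduced from Proposition \ref{vol} and Savin's small perturbation theorem \cite{Sav}, which lies much deeper than the argument above.
\end{rema}

\section{Proof of Theorem B}\label{sec:B}

In this section, $\asymp$ denotes equivalence up to positive constants independent of $\beta$.

\subsection{The volume form}
For $\tau<0$, put
\[
f(\tau)=\log\frac{\beta^2e^{\beta\tau}}{(1-e^{\beta\tau})^2}=-2\log\Big(\frac2\beta\sinh\frac{\beta|\tau|}2\Big).
\]
Differentiating, and using $e^x-1\ge x$ and $x\le\sinh x\le xe^x$ for $x\ge0$, we find
\begin{equation}\label{f}
0<f'\le\beta+\frac2{|\tau|},\qquad f''=2e^f,\qquad\tau^2\le e^{-f}\le\tau^2e^{\beta|\tau|}.
\end{equation}
Up to the term $-\beta\theta$, the form
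\[
\omh:=\om+\ddc f(t)=\om-f'(t)\,\theta+2e^{f(t)}\,i\partial t\wedge\bar\partial t
\]
is the reference metric of \cite{Gue}. Multiplying the hermitian metric by a small constant makes $|t|$ large and leaves $\theta$ unchanged. So we may assume that $\pm f'(t)\theta\le\om/4$ for all small $\beta$. Below, $\ep>0$ is so small that $\pm\ep\theta\le\om/4$.

Let $\nabla$ be the Chern connection, so that $|\partial t|^2_\om=e^{-t}|\nabla s|^2_\om$. Then
\[
\omh^n\asymp\big(1+e^{f(t)}|\partial t|_\om^2\big)\,\om^n=e^{f(t)-t}\,\big(e^{t-f(t)}+|\nabla s|^2_\om\big)\,\om^n .
\]
For $\beta\le1/2$, \eqref{f} gives $t^2e^t\le e^{t-f(t)}\le t^2e^{t/2}\le C$. Moreover, $t^2e^t+|\nabla s|^2_\om$ is continuous and positive on $X$, because $\nabla s\ne0$ along $D$. Hence $\omh^n\asymp e^{f(t)-t}dV$.

Now let $v=\vp_\beta+\beta t-f(t)$. This function is $O_\beta(1)$, and
\[
\omb=\omh+\ddc v,\qquad\omb^n=e^v\,e^{f(t)-t}dV\asymp e^v\,\omh^n .
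\]

\begin{prop}\label{global}
On $M$ one has $\omb^n\asymp e^{f(t)-t}dV$ and $\tr_{\omb}\om\le C$.
\end{prop}

\begin{proof}
We bound $v$ as in \cite[\S4]{Gue}. At a maximum of $v+\ep t$ we have $\omb\le\omh+\ep\theta\le2\omh$, so $v\le C$ there. At a minimum of $v-\ep t$ we have $\omb\ge\omh-\ep\theta\ge\omh/2$, so $v\ge-C$ there. As $t<0$, it follows that $|v|\le C+\ep|t|$ on $M$. Letting $\ep\to0$ gives $|v|\le C$, which is the first claim.

Next, apply Lemma \ref{schwarz} to the smooth metric $\eta=\om$, with $w=v-\ep t$, $\kappa=1/2$ and $A=2B+2$. Its hypotheses hold, since $\omb-\ddc w=\omh-\ep\theta\ge\om/2$, while $T=O_\beta(1)$ and $w\to+\infty$ at $D$. We get $\tr_{\omb}\om\le Ce^{A\ep|t|}$, and we let $\ep\to0$.
\end{proof}

\subsection{The normal direction}
On $U\smallsetminus D$, put $\tau=\log|z_1|^2$. The first term of $\omm$ is
\[
\gamma=e^{f(\tau)-\tau}\,i\,dz_1\wedge d\bar z_1 .
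\]

\begin{prop}\label{normal}
The function $S=\tr_{\omb}\gamma$ satisfies $S\le C$ on $K\smallsetminus D$.
\end{prop}

\begin{proof}
We have $\log S=f(\tau)-\tau+\log|dz_1|^2_{\omb}$. By \eqref{f}, $\ddc(f(\tau)-\tau)=2\gamma$. By \eqref{CL} for the map $z_1$ to the flat plane $\CC$, $\Delta\log|dz_1|^2_{\omb}\ge-1$. Thus
\[
\Delta\log S\ge2S-1 .
\]
Choose $\chi\in\Cs^\infty_c(U)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. Where $\chi>0$,
\[
\chi^2\,\ddc\log\chi^2=2\chi\,\ddc\chi-2i\partial\chi\wedge\bar\partial\chi\ge-C\om ,
\]
so $\Delta\log\chi^2\ge-C\chi^{-2}$ by Proposition \ref{global}.

The cone condition gives $\chi^2S=O_\beta(1)$. Hence $|z_1|^{2\ep}\chi^2S$ attains its maximum at a point of $\{\chi>0\}\smallsetminus D$. Taking $\Delta\log$ at that point, we find $0\ge2S-1-C\chi^{-2}$, so $\chi^2S\le C$ there. Consequently $|z_1|^{2\ep}\chi^2S\le C$ everywhere, and we let $\ep\to0$.
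\end{proof}

We can now prove Theorem B. Propositions \ref{global} and \ref{normal} give $\tr_{\omb}\omm\le C$ on $K\smallsetminus D$. On that set, $t-\tau$ is bounded, and $t$ and $\tau$ stay away from $0$. So $|f(t)-f(\tau)|\le C$ by \eqref{f}, and
\[
\omb^n\asymp e^{f(t)-t}dV\asymp e^{f(\tau)-\tau}dV\asymp\omm^n .
\]
The eigenvalues of $\omb$ with respect to $\omm$ are thus bounded below, and their product is bounded above. Each of them is therefore bounded above.\qed

\section{Convergence in energy}

By Proposition \ref{global}, $\om+\ddc\vp_\beta=\omb+\beta\theta\ge0$ for small $\beta$, so $\vp_\beta$ is $\om$-psh. Let $E$ be the Monge-Ampère energy on $\om$-psh functions; the value $E(\vp_0)$ is finite \cite{BeG}. The Corollary asserts that $\vp_\beta\to\vp_0$ in $L^1$, which we already know, and that $E(\vp_\beta)\to E(\vp_0)$.

The functional $E$ is non-decreasing, upper semicontinuous for the $L^1$ topology, and satisfies $E(\vp+c)=E(\vp)+c$ for constants $c$ \cite[\S2]{BBGZ}. Semicontinuity gives $\limsup E(\vp_\beta)\le E(\vp_0)$, and \eqref{sandwich} gives $E(\vp_\beta)\ge E(\vp_0)-2na\beta$.\qed

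\section{The rescaled metrics}\label{sec:C}

Here, and only here, we use the Evans-Krylov theorem, in the following form. \emph{If a Kähler metric on a ball of $\CC^n$ satisfies $\Ric\eta=-\eta$, and its matrix satisfies $\Lambda^{-1}I\le g\le\Lambda I$, then on the ball of half the radius the derivatives of $g$ are bounded in terms of $n$, $\Lambda$, the radius and their order.} Indeed, $h=\log\det g$ is bounded, has bounded Laplacian, and solves $\det(h_{j\bar k})=e^h$. So $h$ has interior $\Cs^1$ bounds, then $\Cs^{2,\alpha}$ bounds by \cite{TWWY}, and then bounds of all orders by Schauder's estimates.

On the ball $\{|\zeta|<1/4\}$, consider the local biholomorphism
\[
F_\beta(\zeta)=\big(e^{(\zeta_1-1)/\beta},\zeta_2,\dots,\zeta_n\big)\in U_\beta .
\]
With $\rho=e^{2(\operatorname{Re}\zeta_1-1)}$, we have
\[
F_\beta^*\,\omm=\frac{\rho}{(1-\rho)^2}\,i\,d\zeta_1\wedge d\bar\zeta_1+\sum_{k\ge2}i\,d\zeta_k\wedge d\bar\zeta_k ,
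\]
which does not depend on $\beta$. By Theorem B and the estimate just recalled, the matrix $G_\beta(\zeta)$ of $F_\beta^*\omb$ is uniformly positive, and is bounded in every $\Cs^k$ norm on $\{|\zeta|<1/8\}$. Pass to a subsequence along which $G_\beta(0)$ tends to a positive matrix $G$.

As in \cite{Gue}, let $\Psi_\beta(w)=(e^{-1/\beta}w_1,\beta w_2,\dots,\beta w_n)$. The sets $\Psi_\beta^{-1}(U_\beta)$ exhaust $\CC^*\times\CC^{n-1}$, and $\Psi_\beta\circ\pi(\xi)=F_\beta(\beta\xi)$. Hence the matrix of $\pi^*\Psi_\beta^*(\beta^{-2}\omb)$ is $G_\beta(\beta\xi)$, which tends to the constant $G$ in $\Cs^\infty_{\rm loc}(\CC^n)$. So $\Psi_\beta^*(\beta^{-2}\omb)$ converges smoothly on compact sets to the cylindrical metric defined by $G$. This metric is complete, so pointed Gromov-Hausdorff convergence follows, with base points $\Psi_\beta(q)$ for any fixed $q\in\CC^*\times\CC^{n-1}$. This proves Theorem~C.\qed

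\end{document}
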